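\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\DeclareMathOperator\Ap{Ap}
\DeclareMathOperator\gap{gap}

\begin{document}

\title[On the largest minimal presentations]{On the largest minimal presentations \\ of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large the cardinality $\eta$ of a minimal presentation of a numerical semigroup can be, given its multiplicity $m$ and embedding dimension~$e$. For $e = 4$ we prove $\eta \le 2 + 2\sqrt m$, as conjectured by Elmacioglu, Hilmer, O'Neill, Okandan, and Park-Kaufmann, and thereby complete the list of attainable pairs $(m,\eta)$. For each fixed $e \ge 5$ we show that the largest $\eta$ has order $m^{(e-3)/(e-2)}$, with upper and lower constants whose ratio tends to $1$ as $e$ grows. The largest type has the same order, which confirms a conjecture of Moscariello and Sammartano.
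\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{numerical semigroup} is an additive submonoid $S \subseteq \ZZ_{\ge 0}$ with finite complement. Its least positive element is the \emph{multiplicity} $\mathsf m(S)$, and the size of its minimal generating set is the \emph{embedding dimension} $\mathsf e(S)$. A \emph{factorization} of an element of $S$ is a way of writing it as a sum of minimal generators, and a \emph{trade} is a pair of factorizations of one element. A \emph{presentation} is a set of trades that suffices to pass between any two factorizations of any element. For instance, $4 + 6 = 2 \cdot 5$ and $3 \cdot 4 = 2 \cdot 6$ form a presentation of $\langle 4,5,6 \rangle$. All inclusion-minimal presentations of $S$ have the same cardinality $\eta(S)$; see \cite{numerical} for background. The following is Question~1.1 of Elmacioglu, Hilmer, O'Neill, Okandan, and Park-Kaufmann \cite{source}.

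\begin{question}\label{q:main}
Which values of $\eta(S)$ occur among numerical semigroups with $\mathsf m(S) = m$ and $\mathsf e(S) = e$? In particular, what is the largest such value $\eta_{\max}(e,m)$?
\end{question}

One always has $\eta \ge e - 1$. If $e \le 3$ then $\eta \le 3$ \cite{herzog}, while $\eta$ is unbounded for $e = 4$ \cite{bresinsky}. The authors of \cite{source} construct a semigroup with $e = 4$ whenever $\eta \ge 6$ and $4m \ge (\eta - 2)^2$. They conjecture that their families account for every pair $(m, \eta)$ with $e = 4$ \cite[Conjecture~7.1]{source}, and check this by computer for $m \le 42$. The resulting formula $\eta_{\max}(4,m) = \lfloor 2 + 2\sqrt m \rfloor$ is listed as open in the 2026 revision of the survey \cite{openproblems}.

Less is known in the way of upper bounds. Elias, Robbiano, and Valla \cite{erv} give a bound for all Cohen--Macaulay local rings, which for fixed $e$ has order $m^{1 - 1/(e-1)}$; for $e = 4$ this is $m^{2/3}$. Moscariello and Sammartano \cite{ms} show that this bound is attained when $m - e$ is fixed and $m$ is large. They also show it is not attained when $e \ge 4$ is fixed and $m$ is large, without lowering the exponent. They conjecture the same failure for the corresponding bound on the \emph{type} $\mathsf t(S)$ \cite[Conjecture~5.3]{ms}. Brower, McDonough, and O'Neill \cite{kunzfaces4} prove that $\eta_{\max}(e,m)$ is attained by a semigroup whose Ap\'ery set has unique factorizations, and Chomicz \cite{chomicz} proves $\mathsf t(S) - 11 \le \eta(S) \le 4\mathsf t(S) + 5$ when $e = 4$.

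This paper answers Question~\ref{q:main} exactly for $e = 4$, and up to a constant factor for every other fixed $e$.
\begin{itemize}
\item
In Section~\ref{sec:embdim4}, we prove \cite[Conjecture~7.1]{source}. A numerical semigroup with $e = 4$ and given $m \ge 4$ and $\eta$ exists if and only if
\[
\max(3, 10 - m) \le \eta \le 2 + 2\sqrt m \qquad \text{and} \qquad (m, \eta) \ne (7,3)
\]
(Theorem~\ref{t:embdim4} and Corollary~\ref{c:embdim4}). The proof uses no computation.

\item
In Sections~\ref{sec:upper} and~\ref{sec:families}, we fix $e \ge 5$, write $n = e - 2$, and prove that as $m \to \infty$,
\begin{equation}\label{eq:asymptotic}
\frac{(n-1)^{1 - 1/n}}{n} - o(1) \;\le\; \frac{\eta_{\max}(e,m)}{\big(m^{n-1}/(n-1)!\big)^{1/n}} \;\le\; n^{1/n} + o(1)
\end{equation}
(Theorems~\ref{t:upper} and~\ref{t:lower}). Both constants tend to $1$ as $e \to \infty$. Moreover, every $\eta \ge e - 1$ up to a constant multiple of $m^{1 - 1/n}$ is attained (Theorem~\ref{t:interval}).
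\end{itemize}
The same methods show that the largest type has order $m^{1 - 1/(e-2)}$ for each $e \ge 4$, which proves \cite[Conjecture~5.3]{ms} (Theorem~\ref{t:type} and Remark~\ref{r:type}). We do not determine the exact leading constant for $e \ge 5$; this is discussed in Section~\ref{sec:questions}.

\section{An overview of staircases and corners}
\label{sec:overview}

In this section, we replace a numerical semigroup by a finite set of monomials. Such sets are known as $L$-shapes \cite{lshapes,chomicz}, minimum distance diagrams \cite{sabariego}, and staircase nilsemigroups \cite{kunzfaces4}. Nothing in this section is essentially new, but we include the short proofs.

Fix residues $g_1, \ldots, g_d$ that generate $\ZZ_m$ and positive real \emph{weights} $w_1, \ldots, w_d$. For monomials in $x_1, \ldots, x_d$, write $x^u \equiv x^v$ if $g \cdot u = g \cdot v$ in $\ZZ_m$. Write $x^u \prec x^v$ if $w \cdot u < w \cdot v$, or if $w \cdot u = w \cdot v$ and the first nonzero entry of $u - v$ is positive. Both relations are preserved under multiplying by a monomial and under cancelling a common factor.

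\begin{defn}\label{d:staircase}
Let $D$ consist of the $\prec$-least monomial in each of the $m$ congruence classes. We call $D$ a \emph{staircase} if it contains every variable. Note that $D$ is closed under taking divisors. A \emph{corner} is a monomial outside $D$ whose proper divisors all lie in $D$. We write $\kappa(D)$ for the number of corners, and $\tau(D)$ for the number of elements of $D$ that are maximal under divisibility.
\end{defn}

We will constantly use that distinct elements of $D$ are incongruent.

\begin{lemma}\label{l:corners}
A corner shares no variable with the element of $D$ congruent to it, nor with any other corner congruent to it. In particular, at most one corner involves every variable, and such a corner is congruent to $1$.
\end{lemma}

\begin{proof}
Suppose $f \equiv f'$, where $f$ is a corner and $f'$ is a corner or lies in $D$. If $x_i$ divides both, then $f/x_i$ and $f'/x_i$ are congruent elements of $D$, so $f = f'$.
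\end{proof}

The last assertion of Lemma~\ref{l:corners} is the familiar fact that a Cayley tile has at most one notch \cite{ffz}. Next, recall that the \emph{Ap\'ery set} $\Ap(S)$ consists of the least element of $S$ in each class modulo $\mathsf m(S)$. The type $\mathsf t(S)$ is the number of $a \in \Ap(S)$ such that $a + s \notin \Ap(S)$ for all nonzero $s \in S$ \cite[Proposition~2.20]{numerical}. For the statements about $\eta$ below, compare \cite{kunzfaces4}.

\begin{prop}\label{p:dictionary}
Let $e = d + 1$.
\begin{enumerate}[(a)]
\item
If $\mathsf m(S) = m$ and $\mathsf e(S) = e$, then there is a staircase $D$ of size $m$ in $d$ variables with $\eta(S) \le \kappa(D)$ and $\mathsf t(S) \le \tau(D)$.
\item
If $D$ is a staircase of size $m$ in $d$ variables, then there is a numerical semigroup $S$ with $\mathsf m(S) = m$, $\mathsf e(S) = e$, $\eta(S) = \kappa(D)$, and $\mathsf t(S) = \tau(D)$.
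\end{enumerate}
\end{prop}

\begin{proof}
For (a), let $m, w_1, \ldots, w_d$ be the minimal generators of $S$, and let $g_i = w_i \bmod m$. Then $x^u \mapsto w \cdot u$ is a bijection $D \to \Ap(S)$. Each $w_i$ lies in $\Ap(S)$ and has only one factorization, so $x_i \in D$. If $x^u x_i \in D$, then $w \cdot u + w_i \in \Ap(S)$, so $\mathsf t(S) \le \tau(D)$. For each corner $x^u \equiv x^v \in D$, take the trade between $(0,u)$ and $(w \cdot (u - v)/m, \, v)$. Whenever $x^{u'} \notin D$, one of these trades applies to the factorization $(u_0, u')$ and lowers $x^{u'}$ under $\prec$. The process ends at the unique factorization of the same element whose monomial lies in $D$. These $\kappa(D)$ trades thus form a presentation.

For (b), replace $w$ by $w - (\delta, \delta^2, \ldots, \delta^d)$ with $\delta > 0$ small, so that each corner is strictly heavier than the element of $D$ congruent to it. These finitely many inequalities persist if we scale $w$ by a large factor and then move each $w_i$ to a nearby integer in the class $g_i$, which exceeds $m$. Let $S = \langle m, w_1, \ldots, w_d \rangle$. If $x^u \notin D$, then $x^u$ is congruent to a strictly lighter monomial, so $w \cdot u \notin \Ap(S)$. Since $|D| = m$, each element of $\Ap(S)$ has exactly one factorization, and these factorizations are the exponents of $D$. Hence the given generators are minimal and $\mathsf t(S) = \tau(D)$. Finally, Rosales \cite[Theorem~1]{rosales} proves that when all elements of $\Ap(S)$ factor uniquely, $\eta(S)$ is the number of minimal $u \in \ZZ_{\ge 0}^d$ with $w \cdot u \notin \Ap(S)$. This number is $\kappa(D)$.
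\end{proof}

\begin{example}\label{e:fourteen}
Let $S = \langle 14, 29, 51, 25 \rangle$, with variables $x, y, z$ of weights $29, 51, 25$. Then
\[
D = \{1, \, x, x^2, x^3, \, y, y^2, \, z, z^2, z^3, \, xy, \, yz, \, xz, x^2z, \, xyz\}.
\]
There are nine corners, shown here with the elements of $D$ congruent to them:
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
x^4 \equiv y^2, & y^3 \equiv x^2z, & z^4 \equiv x^2, \\
x^2y \equiv z, \ \ xy^2 \equiv z^3, & y^2z \equiv x, \ \ yz^2 \equiv x^3, & x^3z \equiv 1, \ \ xz^2 \equiv y.
\end{array}
\]
\end{example}

\section{A sharp upper bound in embedding dimension 4}
\label{sec:embdim4}

In this section, we prove $4m \ge (\kappa(D) - 2)^2$ for every staircase $D$ in three variables $x, y, z$. The corners force certain monomials into $D$, and counting these nearly gives the result. The missing monomials come from congruences between neighboring corners.

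\begin{notation}\label{n:embdim4}
Let $x^A$, $y^B$, $z^C$ be the corners that are pure powers. Let $p$, $q$, $r$ be the numbers of corners involving exactly the variables $\{x,y\}$, $\{y,z\}$, $\{x,z\}$, respectively, and let $M = \max(p,q,r)$. Let $\epsilon \in \{0,1\}$ be the number of corners involving all three variables. Thus
\[
\kappa(D) - 2 = p + q + r + 1 + \epsilon.
\]
Definitions and lemmas are stated for the $xy$-plane, and apply after any permutation of the variables.
\end{notation}

By Lemma~\ref{l:corners}, the corners counted by $p$ can be listed as $x^{a_l}y^{b_l} \equiv z^{c_l}$, where
\[
A > a_1 > \cdots > a_p \ge 1, \qquad 1 \le b_1 < \cdots < b_p < B,
\]
and the $c_l$ are distinct integers in $[\epsilon, C - 1]$. (The corners are used to bound the axes in a similar way in recent work on Wilf's conjecture \cite{wilf}.) Consequently
\begin{equation}\label{eq:axes}
A - 1 \ge p, \qquad B - 1 \ge p, \qquad C - 1 \ge p - 1 + \epsilon.
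\end{equation}
Since $a_l \ge p + 1 - l$ and $b_l \ge l$, every monomial in $x, y$ of degree at most $p$ lies in $D$. Of these, $\binom p2$ are divisible by $xy$. Let $\sigma_{xy}$ be the number of $x^uy^v \in D$ with $u, v \ge 1$ and $u + v > p$, and let $\iota$ be the number of multiples of $xyz$ in $D$. Setting $\lambda = A + B + C - 3 - 3M$, we have
\begin{equation}\label{eq:count}
m = 1 + 3M + \binom p2 + \binom q2 + \binom r2 + \lambda + \sigma_{xy} + \sigma_{yz} + \sigma_{xz} + \iota.
\end{equation}

\begin{defn}\label{d:steps}
For $1 \le l < p$, the $l$-th \emph{step} of the $xy$-plane is the pair $(\alpha_l, \beta_l) = (a_l - a_{l+1}, \, b_{l+1} - b_l)$. It is a \emph{unit step} if it equals $(1,1)$. The plane is \emph{fine} if it has a unit step, and \emph{coarse} otherwise. The two corners of a unit step can be written as $f \equiv z^c$ and $f' \equiv z^{c + \gamma}$ with $0 < \gamma \le C - 1 - \epsilon$. We call $\gamma$ its \emph{shift}. The step has \emph{type $x \to y$} if $f' = fy/x$, and \emph{type $y \to x$} if $f' = fx/y$. Note that
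\[
\text{a step of type } x \to y \text{ with shift } \gamma \text{ gives } xz^\gamma \equiv y.
\]
\end{defn}

In Example~\ref{e:fourteen}, the $xz$-plane is coarse. The other two planes have steps of types $x \to y$ and $y \to z$, both with shift $2$.

\begin{lemma}\label{l:plane}
\leavevmode
\begin{enumerate}[(a)]
\item The number of non-unit steps of the $xy$-plane is at most $\sigma_{xy}$.
\item If $\sigma_{xy} = 0$, then $(a_l, b_l) = (p + 1 - l, l)$ for all $l$. If $\sigma_{xy} \ge 1$, then $A + B - 2 \ge 2p + 1$.
\item If the $xy$-plane is coarse and $p \ge 1$, then $A + B - 2 \ge 3p - 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l < p$, the monomials $x^uy^v$ with $1 \le u < a_l$ and $b_l \le v < b_{l+1}$ lie in $D$, so
\[
\binom p2 + \sigma_{xy} \ge \sum_{l < p} \beta_l (a_l - 1) \ge \sum_{l \le l' < p} \beta_l \alpha_{l'}.
\]
The last sum has $\binom p2$ positive terms, and $\beta_l\alpha_l \ge 2$ for a non-unit step. This proves~(a).

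If $\sigma_{xy} = 0$, then the $p$ monomials $x^{p+1-l}y^l$ with $1 \le l \le p$ lie outside $D$, so they are corners. If $A + B - 2 \le 2p$, then $A = B = p + 1$, which forces $(a_l,b_l) = (p+1-l,l)$ and $\sigma_{xy} = 0$. This proves (b). For (c), we have $A + B - 2 \ge a_1 + b_p \ge 2 + 3(p-1)$.
\end{proof}

Part (a) of the next lemma is in the spirit of Scarf's neighborhood systems \cite{scarf}.

\begin{lemma}\label{l:types}
Suppose $p, q, r \ge 2$.
\begin{enumerate}[(a)]
\item All steps of type $x \to y$ have the same shift $\gamma$. If there is such a step, then $xz^\gamma$ is a corner and $\gamma \ge r$.
\item The types $x \to y$ and $z \to y$ do not both occur.
\item If $\epsilon = 1$, then the types $y \to x$ and $y \to z$ do not both occur.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions $xz^\gamma \equiv y$ and $0 < \gamma < C$ determine $\gamma$. They also show $xz^\gamma \notin D$, so $\gamma \ge r$, and $xz^\gamma$ is divisible by a corner $xz^t \equiv y^s$ with $1 \le t \le \gamma$. Let $f = x^ay^b$ and $f' = x^{a-1}y^{b+1} \equiv z^{c + \gamma}$ be the corners of the step. Then $x^ay^{b+1}z^t = f' \cdot xz^t$ is congruent to the $\prec$-smaller monomial $y^sz^{c+\gamma}$. If $s \ge 2$, then cancelling $y^2z^t$ shows $x^ay^{b-1} \notin D$, although it properly divides $f$. So $s \le 1$. Now $y \equiv xz^\gamma \equiv y^sz^{\gamma - t}$ forces $s = 1$ and $t = \gamma$, proving (a).

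If $xz^\gamma \equiv y \equiv zx^\delta$ with $\gamma < C$ and $\delta < A$, then $z^{\gamma - 1} \equiv x^{\delta - 1}$, so $\gamma = 1$. This contradicts $\gamma \ge r \ge 2$, proving (b). If $yz^\gamma \equiv x$ and $yx^\delta \equiv z$, then $x^{\delta + 1} \equiv z^{\gamma + 1}$. When $\epsilon = 1$, the shifts satisfy $\gamma \le C - 2$ and $\delta \le A - 2$, so both sides lie in $D$. This contradiction proves (c).
\end{proof}

\begin{lemma}\label{l:notch}
Suppose $\epsilon = 1$, and let $x^iy^jz^k$ be the corner involving all three variables.
\begin{enumerate}[(a)]
\item We have $i + j + k \ge M + 2$.
\item Suppose there is a step of type $x \to y$ with shift $\gamma$. Then $\gamma > k$, $x^{i-1}y^{j+1} \notin D$, $i + j \ge p + 1$, and $x^py \in D$. If in addition $j \ge 2$, then $\sigma_{xy} \ge 2$.
\item We have $\sigma_{xy} \ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $i - 1$ indices $l$ have $a_l < i$, and at most $j - 1$ have $b_l < j$. For any other $l$, the monomial $x^{a_l - i}y^{b_l - j} \in D$ is congruent to $z^{c_l + k}$, so $c_l \ge C - k$. This leaves at most $k$ further indices, so $p \le i + j + k - 2$. By symmetry, (a) follows.

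For (b), we have $xz^k \in D$ and $xz^\gamma \notin D$, so $\gamma > k$. Then
\[
x^{i-1}y^{j+1} \equiv x^iy^jz^\gamma \equiv z^{\gamma - k} \in D,
\]
so $x^{i-1}y^{j+1} \notin D$, and its degree $i + j$ is at least $p + 1$. No $a_l$ equals $i$: since $x^iy^j \in D$, such a corner would have $b_l > j$ and be a proper multiple of $x^{i-1}y^{j+1}$. It follows that
\begin{equation}\label{eq:skip}
a_l \ge p + 2 - l \qquad \text{whenever} \qquad p + 1 - l \ge i.
\end{equation}
If $i \le p$, this gives $a_1 > p$, so $x^py \in D$. If $i > p$, then $x^py$ divides $x^iy^j \in D$.

Now suppose $j \ge 2$. If $i + j \ge p + 2$, then $\sigma_{xy}$ counts $x^iy^j$ and $x^iy^{j-1}$. If $i + j = p + 1$, then \eqref{eq:skip} gives $a_j \ge i + 1$. Since $b_j \ge j$, the monomial $x^{i+1}y^{j-1}$ properly divides $x^{a_j}y^{b_j}$, so $\sigma_{xy}$ counts it as well as $x^iy^j$.

For (c), if $p \le 1$ then $\sigma_{xy}$ counts $xy$. If the plane is fine, it counts $x^iy^j$ by (b). Otherwise, Lemma~\ref{l:plane}(a) applies.
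\end{proof}

When $p, q, r \ge 2$, define
\[
\cK = \{x^uy^vz^t : \min(u,v,t) = 1, \ u + v \le p, \ v + t \le q, \ u + t \le r\}.
\]
No corner involving at most two variables divides an element of $\cK$. Elements of $\cK$ have degree at most $M + 1$, so Lemma~\ref{l:notch}(a) now gives $\cK \subseteq D$. In particular $\iota \ge |\cK|$. The next two propositions bound the \emph{excess}
\[
E = \lambda + \sigma_{xy} + \sigma_{yz} + \sigma_{xz} + (\iota - |\cK|).
\]

\begin{prop}\label{p:excess0}
Suppose $p, q, r \ge 2$ and $\epsilon = 0$. Then $E \ge 1$, and $E \ge 2$ if at least two of $p, q, r$ equal $M$.
\end{prop}

\begin{proof}
Let $\lambda_0 = 0$ if at least two of $p,q,r$ equal $M$, and $\lambda_0 = -1$ otherwise. By \eqref{eq:axes}, each of $A - 1$, $B - 1$, $C - 1$ is at least $M$, except that one may equal $M - 1$ when $\lambda_0 = -1$. So if $t$ of these three numbers exceed $M$, then $\lambda \ge \lambda_0 + t$. We must show $E \ge \lambda_0 + 2$. This is clear if two of $\sigma_{xy}, \sigma_{yz}, \sigma_{xz}$ are positive, so assume $\sigma_{xy} = \sigma_{yz} = 0$.

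All steps in these two planes are unit steps. By Lemma~\ref{l:types}(b), after possibly swapping $x$ and $z$, all steps of the $yz$-plane have type $y \to z$. Let $\delta$ be their shift. Then $x^\delta y \equiv z$ is a corner, so Lemma~\ref{l:plane}(b) gives $\delta = p$ and $c_1 = 1$. Following the $q - 1$ steps, we see that the corner $yz^q$ is congruent to $x^a$ with
\[
A - 1 \ge a \ge (q-1)p \ge 2.
\]
As $yz^q$ is the only corner of the form $yz^\gamma$, and it is not congruent to $x$, Lemma~\ref{l:types}(a) rules out the type $y \to x$. So all steps of the $xy$-plane have type $x \to y$, and
\begin{equation}\label{eq:longaxis}
C - 1 \ge c_p \ge 1 + (p-1)r > \max(p,r).
\end{equation}

If $M \in \{p, r\}$, then $C - 1 > M$. Otherwise $M = q \ge 3$, and $A - 1 \ge 2(q-1) > M$. This suffices when $\sigma_{xz} \ge 1$. If $\sigma_{xz} = 0$, then the preceding paragraph applies twice more with the variables rotated, giving $B - 1 > \max(q,r)$ and $A - 1 > \max(p,q)$. Together with \eqref{eq:longaxis}, this shows that two of $A - 1$, $B - 1$, $C - 1$ exceed $M$.
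\end{proof}

\begin{prop}\label{p:excess1}
Suppose $p, q, r \ge 2$ and $\epsilon = 1$. Then $E \ge p + q + r - M + 1$, and $E \ge 8$ if $p = q = r = 3$.
\end{prop}

\begin{proof}
By \eqref{eq:axes}, each of $A - 1$, $B - 1$, $C - 1$ is at least $M$. Let $x^iy^jz^k$ be as in Lemma~\ref{l:notch}.

First, suppose at least two planes are fine. By Lemma~\ref{l:types}(b) and (c), we may name the variables so that the $xy$- and $yz$-planes are fine, with all unit steps of types $x \to y$ and $y \to z$, respectively. Let $\gamma$ and $\delta$ be the two shifts. If the $xz$-plane is also fine, then its unit steps have type $z \to x$, and we rotate the variables so that $q = M$.

We have $x^\delta y \notin D$ and, by Lemma~\ref{l:notch}(b), $x^py \in D$. So $\delta \ge p + 1$. Say the $yz$-plane has $s \ge 1$ unit steps. Their corners $f'$ (see Definition~\ref{d:steps}) are distinct, and are congruent to distinct powers $x^a$ with $\delta + 1 \le a \le A - 1$. Hence $A - 1 \ge p + 1 + s$. Since $\sigma_{yz} \ge q - 1 - s$ by Lemma~\ref{l:plane}(a),
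\begin{equation}\label{eq:pay1}
(A - 1) + \sigma_{yz} \ge p + q.
\end{equation}
Next, we claim
\begin{equation}\label{eq:pay2}
(B - 1) + \sigma_{xz} \ge M + r - 1.
\end{equation}
If the $xz$-plane is coarse, this follows from Lemma~\ref{l:plane}(a). If it is fine, then \eqref{eq:pay1} with the variables rotated gives the lower bound $q + r = M + r$.

Finally, Lemma~\ref{l:notch}(b) for the type $y \to z$ gives $y^{j-1}z^{k+1} \notin D$, whereas $k + 1 \le \gamma < C$. So $j \ge 2$, and therefore $\sigma_{xy} \ge 2$. Adding this to \eqref{eq:pay1} and \eqref{eq:pay2} yields
\[
E \ge (p + q + r - M + 1) + (C - 1 - M).
\]
Both assertions follow, since $C - 1 \ge M$ and $C - 1 \ge \gamma + 1 \ge r + 1$.

Now suppose at most one plane is fine, say the $yz$- and $xz$-planes are coarse. Then $\sigma_{yz} + \sigma_{xz} \ge q + r - 2$. It thus suffices to show that
\[
E' = \lambda + \sigma_{xy} + (\iota - |\cK|)
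\]
is at least $3 + p - M$, and is at least $4$ when $p = q = r = 3$. We have $\sigma_{xy} \ge 1$ by Lemma~\ref{l:notch}(c). Applying Lemmas~\ref{l:notch}(c) and~\ref{l:plane}(b) to a plane with $M$ corners gives $\lambda \ge 1$. So $E' \ge 2$, and we may assume $p = M$.
\begin{itemize}
\item
If $p = q = r$, then Lemma~\ref{l:plane} gives $2(A + B + C - 3) \ge (2p + 1) + 2(3p - 1)$. Hence $\lambda \ge p$ and $E' \ge p + 1$, as required.
\item
If exactly one of $q, r$ equals $p$, then $p \ge 3$, and Lemma~\ref{l:plane}(c) gives $\lambda \ge p - 1 \ge 2$.
\item
If $p > q$ and $p > r$, then $p \ge 3$, and we may assume $\sigma_{xy} = 1$. By Lemma~\ref{l:plane}(a) the $xy$-plane is fine, say with a step of type $x \to y$. Lemma~\ref{l:notch}(b) then forces $j = 1$ and $i \ge p$. So $x^{p-1}yz \in D$, and this monomial is not in $\cK$ since $p > r$. Hence $\iota - |\cK| \ge 1$.
\end{itemize}
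In each case $E'$ is large enough.
\end{proof}

\begin{thm}\label{t:embdim4}
Every staircase $D$ of size $m$ in three variables satisfies $4m \ge (\kappa(D) - 2)^2$. As such, if $\mathsf e(S) = 4$, then $\eta(S) \le 2 + 2\sqrt{\mathsf m(S)}$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:dictionary}(a), it suffices to prove $4m \ge (p + q + r + 1 + \epsilon)^2$. Name the variables so that $p \ge q \ge r$.

If $r + \epsilon \le 1$, then \eqref{eq:axes} and \eqref{eq:count} give
\[
m \ge 1 + 2p + q + \binom p2 + \binom q2 = 1 + \frac{p^2 + q^2}{2} + \frac{3p + q}{2} \ge \frac{(p + q + 2)^2}{4}.
\]
If $r = \epsilon = 1$, then $\lambda \ge 0$, and Lemma~\ref{l:notch} gives $\sigma_{xy} + \sigma_{yz} + \sigma_{xz} \ge 3$ and $\iota \ge ijk - 1 \ge i + j + k - 3 \ge p - 1$. So
\[
m \ge 3 + 4p + \binom p2 + \binom q2 = 3 + \frac{p^2 + q^2}{2} + \frac{7p - q}{2} \ge \frac{(p + q + 3)^2}{4}.
\]

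We may now assume $r \ge 2$. Let $h = q + r - p$, so that $h \le r$, with equality only if $p = q$. We count the elements $x^uy^vz^t$ of $\cK$. Those with $t = 1$ correspond to the pairs $(u,v) \in [1, r-1] \times [1, q-1]$ with $u + v \le p$. The last condition removes at most $\binom{h-1}{2}$ pairs if $h \ge 1$, and none otherwise. For each $t \in [2, r-1]$, there are $q - t$ elements with $u = 1$, and $r - t - 1$ elements with $v = 1$ and $u \ge 2$. Summing over these $t$ gives $(q-2)(r-2)$. Using the identity
\[
1 + 3p + \binom p2 + \binom q2 + \binom r2 + (q-1)(r-1) = p^2 + ph + p + 1 + \frac{(h-1)(h-2)}{2},
\]
we obtain from \eqref{eq:count} that
\begin{equation}\label{eq:main}
m \ge p^2 + p(h + 1) + 1 + (q-2)(r-2) + \nu + E,
\end{equation}
where $\nu = \frac12(h-1)(h-2)$ if $h \le 0$ and $\nu = 0$ otherwise. Our goal is $m \ge \big(p + \frac{h + 1 + \epsilon}{2}\big)^2$.

Suppose $\epsilon = 0$. By \eqref{eq:main}, we need
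\[
1 + (q-2)(r-2) + \nu + E \ge \tfrac14(h+1)^2.
\]
If $h \le 0$, then $\nu$ alone suffices. If $1 \le h \le r - 1$, then Proposition~\ref{p:excess0} shows the left side is at least $2 + (r-2)^2$, which exceeds $\frac14 r^2$. If $h = r$, then $p = q$, so the left side is at least $3 + (r-2)^2 = \frac14(r+1)^2 + \frac34(r-3)^2$.

Suppose $\epsilon = 1$. Proposition~\ref{p:excess1} gives $E \ge p + h + 1$, so by \eqref{eq:main} it is enough that
\[
1 + (q-2)(r-2) + \nu \ge \tfrac14 h^2.
\]
If $h \le 0$, then $\nu$ alone suffices. Otherwise $1 \le h \le r$. The inequality is then clear for $r = 2$, and follows from $(r-2)^2 \ge \frac14 r^2$ for $r \ge 4$. For $r = 3$ it holds unless $q = h = 3$, that is, unless $p = q = r = 3$. In this last case $E \ge 8$, and \eqref{eq:main} gives $m \ge 31 > \frac14 \cdot 11^2$.
\end{proof}

\begin{cor}\label{c:embdim4}
Let $m \ge 4$. There is a numerical semigroup $S$ with $\mathsf e(S) = 4$, $\mathsf m(S) = m$, and $\eta(S) = \eta$ if and only if $\max(3, 10 - m) \le \eta \le 2 + 2\sqrt m$ and $(m, \eta) \ne (7,3)$.
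\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{t:embdim4}, and everything else is proved in \cite{source}. Namely, $\eta \ge \max(3, 10 - m)$, and $\eta = 3$ requires $m \ge 8$ (Theorem~3.4 and Proposition~7.6 there). Conversely, $\eta = 3$ occurs for all $m \ge 8$, each $\eta \in \{4,5,6\}$ occurs for all $m \ge 10 - \eta$, and each $\eta \ge 6$ occurs whenever $4m \ge (\eta - 2)^2$ (Proposition~6.2 and Theorems~4.2 and~6.3 there).
\end{proof}

\section{An upper bound in higher embedding dimension}
\label{sec:upper}

In this section, we prove the upper bound in \eqref{eq:asymptotic}. The main contribution comes from corners that involve all variables but one.

\begin{notation}
Let $n = e - 2 \ge 2$, and let $D$ be a staircase of size $m$ in $n + 1$ variables. Implied constants depend only on $n$. For a variable $z$, let $\cF_z$ be the set of corners that involve every variable except $z$, and let $z^C$ be the corner that is a power of $z$. By Lemma~\ref{l:corners}, each $f \in \cF_z$ satisfies $f \equiv z^{c(f)}$, where the $c(f)$ are distinct integers in $[0, C-1]$.
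\end{notation}

\begin{lemma}\label{l:product}
Every $f \in \cF_z$ satisfies $\deg(f) \cdot (C - c(f)) \le m$.
\end{lemma}

\begin{proof}
Let $t = \deg f$ and $c = c(f)$. Choose a chain of divisors $1 = f_0 \mid f_1 \mid \cdots \mid f_t = f$ with $\deg f_s = s$. We claim the monomials $f_sz^a$ with $0 \le s < t$ and $0 \le a < C - c$ are pairwise incongruent. Suppose $f_sz^a \equiv f_{s'}z^{a'}$ with $s \ge s'$. If $s = s'$, then $z^a \equiv z^{a'}$ and $a = a'$. If $s > s'$, then $h = f_s/f_{s'}$ and $f/h$ are nonconstant elements of $D$ that do not involve $z$. But $h \equiv z^{a' - a} \in D$ if $a' \ge a$, and $f/h \equiv z^{c + a - a'} \in D$ if $a' < a$. Either is a contradiction.
\end{proof}

\begin{prop}\label{p:onefamily}
We have $|\cF_z|^n \le n\,m^{n-1}/(n-1)!$.
\end{prop}

\begin{proof}
We use the standard LYM argument for multisets. Start a random walk in $\ZZ_{\ge 1}^n$ at $(1, \ldots, 1)$, and at $u$ increase the $i$-th coordinate by $1$ with probability $u_i/(u_1 + \cdots + u_n)$. By induction on $t$, the walk is uniformly distributed on the $\binom{t-1}{n-1}$ points of coordinate sum $t$. No corner divides another, so the walk visits at most one exponent vector of $\cF_z$. Hence
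\[
1 \ge \sum_{f \in \cF_z} \binom{\deg f - 1}{n - 1}^{-1} \ge \sum_{f \in \cF_z} \frac{(n-1)!}{(\deg f)^{n-1}}.
\]
List $\cF_z$ in decreasing order of $c(f)$. The $j$-th corner has $C - c(f) \ge j$, so its degree is at most $m/j$ by Lemma~\ref{l:product}. With $N = |\cF_z|$, we conclude that
\[
1 \ge (n-1)! \sum_{j=1}^N \frac{j^{n-1}}{m^{n-1}} \ge \frac{(n-1)! \, N^n}{n\,m^{n-1}}. \qedhere
\]
\end{proof}

For $e = 4$, the semigroups of \cite[Theorem~6.3]{source} have two sets $\cF_z$ of size about $\sqrt m$. For $e \ge 5$, only one of these sets can have the largest possible order.

\begin{prop}\label{p:twofamilies}
If $n \ge 3$ and $y, z$ are distinct variables, then
\[
\min(|\cF_y|, |\cF_z|) = O(m^{1 - 3/(2n+2)}) = o(m^{1 - 1/n}).
\]
\end{prop}

\begin{proof}
Let $R = m^{3/(2n+2)}$, so that $R \le \sqrt m \le m/R$. Let $y^B$ and $z^C$ be corners, and write $x^u$ for a monomial in the other $n - 1$ variables. Since $|\cF_y| \le B$ and $|\cF_z| \le C$, we may assume $B, C > \sqrt m$. We may also assume the weights satisfy $w_y \ge w_z$.

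Two of the monomials $y^sz^t$ with $0 \le s, t \le \sqrt m$ are congruent. The powers of $y$ and $z$ in this range all lie in $D$, so taking the quotient gives $y^sz^t \equiv 1$ for some $1 \le s, t \le \sqrt m$. Let $W \le 2\sqrt m \, w_y$ be the weight of this monomial. If $f \in \cF_z$, then $f/y \in D$ is congruent to $y^{s-1}z^{c(f) + t}$, so it is no heavier. Hence the weight of $f/z^{c(f)}$ lies in $[0, W]$. The same holds for $\cF_y$ with $y$ and $z$ exchanged.

Discard from $\cF_z$ the at most $m/R$ corners with $C - c(f) \le m/R$. By Lemma~\ref{l:product}, the rest satisfy $\deg f < R$ and $c(f) + R < C$. Do the same for $\cF_y$. Now consider a pair of remaining corners
\[
x^uy^\beta \equiv z^c \qquad \text{and} \qquad x^{u'}z^\gamma \equiv y^b.
\]
Put $Y = b + \beta \in [0, B)$ and $Z = c + \gamma \in [0, C)$. Then $x^{u - u'}y^Yz^{-Z}$ is congruent to $1$ and has weight in $[-W, W]$. So two pairs with the same difference $u - u'$ satisfy
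\[
y^{Y_1 - Y_2} \equiv z^{Z_1 - Z_2} \qquad \text{and} \qquad (Y_1 - Y_2)w_y - (Z_1 - Z_2)w_z \le 4\sqrt m \, w_y.
\]
If $Y_1 - Y_2 > 4\sqrt m$, then $Z_1 - Z_2 > 0$, and we have two distinct congruent elements of $D$. Thus, once $u - u'$ is fixed, $Y$ lies in an interval of length $4\sqrt m$, and $b$ takes at most $6\sqrt m$ values.

The value of $b$ determines the corner in $\cF_y$, and hence $u$. This determines the corner in $\cF_z$, since no corner divides another. There are at most $(2R)^{n-1}$ possible differences $u - u'$, so the number of pairs is at most
\[
6\sqrt m \, (2R)^{n-1} = 6 \cdot 2^{n-1} (m/R)^2.
\]
Therefore one of the two sets has size $O(m/R)$. Finally, $3/(2n+2) > 1/n$ since $n \ge 3$.
\end{proof}

\begin{thm}\label{t:upper}
Fix $e \ge 5$ and let $n = e - 2$. As $m \to \infty$,
\[
\eta_{\max}(e,m) \le (n^{1/n} + o(1)) \left( \frac{m^{n-1}}{(n-1)!} \right)^{1/n}.
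\]
\end{thm}

\begin{proof}
By Proposition~\ref{p:dictionary}(a), it suffices to bound $\kappa(D)$. At most one corner involves every variable. Propositions~\ref{p:onefamily} and~\ref{p:twofamilies} give the stated bound for the corners involving exactly $n$ variables.

Now consider the corners involving exactly a given set of $t \le n - 1$ variables, and let $s = m^{1/t}$. Such a corner is determined by any $t - 1$ of its exponents. So at most $s^{t-1}$ of them have all exponents at most $s$. If a corner has $x_i$-exponent greater than $s$, then lowering this exponent produces more than $s$ elements of $D$, and distinct corners produce disjoint sets. So there are at most $m/s$ such corners for each $i$. The total is at most $(t+1)m^{1 - 1/t} = o(m^{1 - 1/n})$.
\end{proof}

\begin{thm}\label{t:type}
If $\mathsf e(S) = n + 2 \ge 4$ and $\mathsf m(S) = m$, then $\mathsf t(S) \le (n+1)(2^{n-1} + 1)\,m^{1 - 1/n}$.
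\end{thm}

\begin{proof}
We bound $\tau(D)$. Let $s = m^{1/n}$. A maximal element $x^v \in D$ is determined by any $n$ of its $n + 1$ exponents. As in the previous proof, for each $i$ at most $m/s$ maximal elements have $v_i \ge s$.

Suppose all $v_i < s$, and choose a corner $f$ dividing $x_1x^v$. If $f$ is the corner involving every variable, then $v_1 + 1$ is its $x_1$-exponent, so $v$ is determined by $v_3, \ldots, v_{n+1}$. Otherwise $f$ omits some $x_j$ with $j \ne 1$. Then $x^v/x_j^{v_j}$ lies in $D$ and its product with $x_1$ does not. So the $n - 1$ exponents other than $v_1$ and $v_j$ determine $v_1$, and hence $v$. Each of these $n + 1$ cases contributes at most $(2s)^{n-1}$ elements.
\end{proof}

\section{Families with large minimal presentations}
\label{sec:families}

In this section, we construct staircases showing that the exponent in Section~\ref{sec:upper} is the right one. As in \cite[Theorem~6.3]{source}, one variable has residue $-1$ and the others have nearby residues. Here we allow any number of them.

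\begin{notation}\label{n:family}
Fix $n \ge 2$ and integers $0 < a_1 < \cdots < a_n < 2a_1$, and let $T = \{a \cdot u : u \in \ZZ_{\ge 0}^n\}$. For $s \in T$, let $u(s)$ be the lexicographically largest $u$ with $a \cdot u = s$. The set $U = \{u(s) : s \in T\}$ is closed under decreasing coordinates. For nonzero $s \in T$, let $\gap(s) \le a_1$ be the distance from $s$ to the preceding element of $T$. Given $\theta \in T$ with $\theta \ge a_n$ and given $m > \theta + a_1$, set $\gap(0) = m - \theta$ and
\[
D_\theta = \{x^{u(s)}z^c : s \in T, \ s \le \theta, \ 0 \le c < \gap(s)\}.
\]
\end{notation}

\begin{example}
For $T = \langle 3, 4 \rangle$, $\theta = 8$, and any $m \ge 12$, the set $D_\theta$ consists of $1, z, \ldots, z^{m-9}$ and $x_1, x_1z, x_1z^2, x_2, x_1^2, x_1^2z, x_1x_2, x_2^2$. Its corners are $z^{m-8}$, $x_1z^3$, $x_1^2z^2$, $x_2z$, and the four cubics in $x_1, x_2$.
\end{example}

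\begin{lemma}\label{l:family}
The set $D_\theta$ is a staircase of size $m$ in $n + 1$ variables. Both $\kappa(D_\theta)$ and $\tau(D_\theta)$ are at least the number of classes modulo $a_1$ that meet $T \cap [0, \theta]$.
\end{lemma}

\begin{proof}
Let $\mu = (\theta + \frac12)/m$. Give $x_i$ residue $a_i$ and weight $(1 - \mu)a_i$, and give the last variable $z$ residue $-1$ and weight $\mu$. Call $v = a \cdot u - c$ the \emph{value} of $x^uz^c$, so that its weight is $a \cdot u - \mu v$. Let $\hat v$ be the least element of $T$ with $\hat v \ge v$. The $\prec$-least monomial of value $v$ is $f_v = x^{u(\hat v)}z^{\hat v - v}$, of weight $\omega(v) = \hat v - \mu v$.

Fix $0 < v \le m$. For $j \ge 1$ we have $\omega(v - jm) = \mu(jm - v)$, which increases with $j$, and
\[
\omega(v + jm) \ge (1 - \mu)(v + m) > (1 - \mu)v + a_1 > \omega(v).
\]
So the least monomial in the class of $v$ is $f_v$ or $f_{v - m}$. As $\omega(v - m) = \theta + \frac12 - \mu v$, it is $f_v$ exactly when $\hat v \le \theta$, that is, when $v \le \theta$. The least monomials thus form the set $\{f_v : \theta - m < v \le \theta\} = D_\theta$, which contains every variable.

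Each class modulo $a_1$ that meets $T \cap [0,\theta]$ contains some $s \in T \cap (\theta - a_1, \theta]$. For this $s$, the monomial $x^{u(s)}z^{\gap(s) - 1}$ is maximal in $D_\theta$ because $s + a_i > \theta$ for all $i$. Likewise, $x^{u(s + a_1)}$ is a corner because $s + a_1 > \theta$ and $s + a_1 - a_i \le \theta$ for all $i$.
\end{proof}

\begin{thm}\label{t:lower}
Fix $e \ge 5$ and let $n = e - 2$. As $m \to \infty$, there are numerical semigroups $S$ with $\mathsf m(S) = m$, $\mathsf e(S) = e$, and
\[
\min(\eta(S), \mathsf t(S)) \ge \left( \frac{(n-1)^{1 - 1/n}}{n} - o(1) \right) \left( \frac{m^{n-1}}{(n-1)!} \right)^{1/n}.
\]
\end{thm}

\begin{proof}
Fix $0 < \xi < 1$. By the prime number theorem, we may choose a prime
\[
N \sim \left( \frac{(\xi m)^{n-1}}{(n-1)\,(n-1)!} \right)^{1/n}.
\]
Let $k = \lfloor \xi m/N \rfloor$, and let $\Delta$ be the set of vectors in $\ZZ_{\ge 0}^n$ with coordinate sum $k$. Then $k = o(N)$ and $V = |\Delta| \sim k^{n-1}/(n-1)! \sim (n-1)N$.

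For uniformly random $\ell \in \ZZ_N^n$ and distinct $u, u' \in \Delta$, we have $\ell \cdot u = \ell \cdot u'$ with probability $1/N$. So for some $\ell$, at most $V + V^2/N$ ordered pairs in $\Delta \times \Delta$ satisfy this equation. By the Cauchy--Schwarz inequality, the set $\ell \cdot \Delta \subseteq \ZZ_N$ has size at least
\[
\frac{VN}{V + N} \sim \frac{n-1}{n} N.
\]
Replacing a repeated coordinate of $\ell$ by an unused residue can only enlarge $\ell \cdot \Delta$, so we may assume the coordinates are distinct.

By Dirichlet's approximation theorem, some nonzero multiple of $\ell$ has all coordinates represented by integers of size $O(N^{1 - 1/n})$. The size of $\ell \cdot \Delta$ is unchanged by multiplying $\ell$ by a unit, permuting its coordinates, or adding one constant to all of them. So we may assume $0 = \ell_1 < \cdots < \ell_n = o(N)$.

Take $a_i = N + \ell_i$ and $\theta = ka_n$. Then $\theta + a_1 \sim \xi m$, so $m > \theta + a_1$ for large $m$. Moreover, $T \cap [0,\theta]$ meets every class in $\ell \cdot \Delta$. Now apply Lemma~\ref{l:family} and Proposition~\ref{p:dictionary}(b), and let $\xi \to 1$.
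\end{proof}

\begin{remark}\label{r:type}
For $e = 4$, taking $T = \langle N, N + 1 \rangle$ and $\theta = N^2 - 1$ gives type at least $N$ for all $m \ge N^2 + N$. With Theorems~\ref{t:type} and~\ref{t:lower}, this shows the largest type has order $m^{1 - 1/(e-2)}$ for each fixed $e \ge 4$. Conjecture~5.3 of \cite{ms} asserts that, for large $m$, the largest type is strictly less than a certain explicit bound. That bound is at least $\binom{e + t - 3}{e - 2}$, where $t$ is least with $m < \binom{e + t - 1}{e - 1}$. This has order $m^{1 - 1/(e-1)}$, so the conjecture holds.
\end{remark}

Lastly, we show that the attainable values fill an interval of the same order.

\begin{thm}\label{t:interval}
For each $e \ge 5$ there is a constant $c_e$ with the following property. If $\eta \ge e - 1$ and $m \ge c_e \, \eta^{(e-2)/(e-3)}$, then some numerical semigroup $S$ has $\mathsf e(S) = e$, $\mathsf m(S) = m$, and $\eta(S) = \eta$.
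\end{thm}

\begin{proof}
Let $n = e - 2$. Given integers $k, K \ge 2$, set $N = Kk^{n-2}$ and
\[
a_1 = N, \qquad a_2 = N + 1, \qquad a_i = N + Kk^{i-3} \quad (3 \le i \le n).
\]
We have $Ka_2 = (K-1)a_1 + a_3$, $ka_i = (k-1)a_1 + a_{i+1}$ for $3 \le i < n$, and $ka_n = (k+1)a_1$. Each of these trades increases the first coordinate, so every $u \in U$ has $u_2 < K$ and $u_3, \ldots, u_n < k$. Under these bounds, $(u_2, \ldots, u_n)$ is the mixed-radix expansion of $a \cdot u \bmod N$. Hence $U$ is exactly the set of vectors satisfying the bounds. Let
\[
\theta_0 = (k-1)(a_3 + \cdots + a_n) < 2nkN \qquad \text{and} \qquad \theta_1 = \theta_0 + (K-1)a_2,
\]
and fix $m > \theta_1 + N$. By Lemma~\ref{l:family}, $\kappa(D_{\theta_1}) \ge N$.

A corner of $D_\theta$ that involves $z$ has the form $x^{u(s)}z^{\gap(s)}$ with $s \le \theta$. This monomial is a corner exactly when $\gap(s) < \gap(s - a_i)$ for all $i$ with $u(s)_i > 0$. Since $\gap(0) > a_1$, this condition does not depend on $\theta$. If $u(s)_2 > 0$, then $s - 1 \in T$ and $\gap(s) = 1$. In that case the monomial is divisible by $x_2z \notin D_\theta$, so it is a corner only for $s = a_2$.

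We first bound $\kappa(D_{\theta_0})$. Each $x^u \in D_{\theta_0}$ has degree less than $2nk$. A corner free of $z$ is determined by its exponents $u_2 \le 2nk$ and $u_3, \ldots, u_n \le k$. A corner involving $z$, other than $x_2z$, has $u_2 = 0$ and is determined by $u_1 < 2nk$ and $u_3, \ldots, u_n < k$. So $\kappa(D_{\theta_0}) \le bk^{n-1}$ for a positive integer $b$ depending only on $n$.

Next, let $\theta < s$ be consecutive elements of $T \cap [\theta_0, \theta_1]$, and let $u = u(s)$. We claim $\kappa(D_s) \le \kappa(D_\theta) + 1$. In passing from $D_\theta$ to $D_s$, the corner $x^u$ is lost. A new corner free of $z$ has the form $x^ux_i$. It must satisfy $x^ux_i/x_j \in D_s$, and hence $i \le j$, whenever $u_j > 0$. Since $s > \theta_0$, we have $u_1 > 0$ or $u_2 > 0$. If $u_1 > 0$, we gain at most one corner free of $z$ and at most one involving $z$. If $u_1 = 0$ and $u_2 > 0$, we gain at most two corners free of $z$ and none involving $z$. This proves the claim.

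By Proposition~\ref{p:dictionary}(b), every $\eta \in [bk^{n-1}, N]$ is therefore attained in multiplicity $m$. Now take $K = 2^{n-1}bk$, so that $N \ge b(k+1)^{n-1}$ and $\theta_1 + N = O(k^n)$. The intervals $[bk^{n-1}, b(k+1)^{n-1}]$ with $k \ge 2$ cover all $\eta \ge 2^{n-1}b$, and on each of them $k^n = O(\eta^{n/(n-1)})$. This proves the theorem for all but finitely many $\eta$. For the rest, \cite[Proposition~7.8]{source} states that each fixed $\eta \ge e - 1$ is attained for all sufficiently large $m$, so it suffices to enlarge $c_e$.
\end{proof}

\section{Some remaining questions}
\label{sec:questions}

Question~7.9 of \cite{source} asks, given $e$ and $\eta$, for the least multiplicity from which $\eta$ is always attained. For $e = 4$ and $\eta \ge 6$, Corollary~\ref{c:embdim4} shows the answer is $\lceil (\eta - 2)^2/4 \rceil$. For fixed $e \ge 5$, Theorems~\ref{t:upper} and~\ref{t:interval} show it has order $\eta^{(e-2)/(e-3)}$. What remains of both this question and Question~\ref{q:main} is the constant. For $e = 5$, for example, \eqref{eq:asymptotic} places $\eta_{\max}(5,m)/m^{2/3}$ between $0.41$ and $1.15$ for large $m$.

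\begin{question}\label{q:limit}
For fixed $e \ge 5$, does $\eta_{\max}(e,m)/m^{(e-3)/(e-2)}$ converge, and to what?
\end{question}

The proof of Theorem~\ref{t:lower} asks for a lattice modulo which a simplex of dimension $e - 3$ covers many residues, and it uses a random one. Better lattices would improve the lower constant, so we expect Question~\ref{q:limit} to involve lattice arrangements of simplices.

For $e = 4$, Theorem~\ref{t:embdim4} and the inequality of \cite{chomicz} give $\mathsf t(S) \le 13 + 2\sqrt{\mathsf m(S)}$.

\begin{question}
What is the largest type of a numerical semigroup with embedding dimension $4$ and multiplicity $m$?
\end{question}

\end{document}
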